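# A short proof of the Guan–Yuan linearity theorem for products of open Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Yuan determined when minimal $L^2$ integrals on a product of open Riemann surfaces are linear. We reprove their result from Hörmander's estimate and one integration by parts on a Riemann surface. We do not use the concavity theorem, an optimal extension theorem, strong openness, or any known case of Suita's conjecture. The same argument covers one, finitely many and infinitely many poles, and it removes a hypothesis on the prescribed jet.

## 1. Introduction

For $1\le j\le n$, let $\Omega_j$ be an open Riemann surface with Green function $G_{\Omega_j}<0$. Let $Z_j\subset\Omega_j$ be nonempty, closed and discrete, and let $\varphi_j$ be subharmonic on $\Omega_j$ and finite on $Z_j$. Let
$$\psi_j=2\sum_{a\in Z_j}p_a\,G_{\Omega_j}(\cdot,a),\qquad p_a>0,$$
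and assume that $\psi_j$ is not identically $-\infty$. On $M=\prod\Omega_j$ put
$$Z=\prod Z_j,\quad \varphi=\sum\varphi_j,\quad \psi=\max\psi_j,\quad t=-\psi,\quad M_s=\{t>s\}=\prod\{\psi_j<-s\}.$$

A *gain* is a positive function $c$ on $(0,\infty)$ such that $c(s)e^{-s}$ is nonincreasing and integrable. Put $h(s)=\int_s^\infty c(r)e^{-r}dr$.

Fix a holomorphic $n$-form $f$ near $Z$. Write $F\equiv f$ if $F-f\in K_M\otimes\mathcal I(\psi)$ at every point of $Z$. With $|F|^2=i^{n^2}F\wedge\bar F$, define
$$\|F\|_s^2=\int_{M_s}|F|^2e^{-\varphi}c(t),\qquad G(s)=\inf\{\|F\|_s^2: F\in H^0(M_s,K_M),\ F\equiv f\}.$$
We assume throughout that $0<G(0)<\infty$. Then $G(s)\to0$ as $s\to\infty$, so $G\circ h^{-1}$ is linear exactly when $G=\kappa h$ for a constant $\kappa>0$. In this case we call $G$ *linear*.

For $u$ harmonic on $\Omega_j$ and $a\in\Omega_j$, let $f_u$ and $f_a$ be holomorphic functions on the universal cover with moduli $e^u$ and $e^{G_{\Omega_j}(\cdot,a)}$. Let $\chi_u$ and $\chi_a$ be their characters.

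**Theorem A** (Guan–Yuan [GY, Theorem 1.2]). *Let $Z=\{(a_1,\dots,a_n)\}$, and let $w_j$ be a coordinate centred at $a_j$. Then $G$ is linear if and only if:*

1. *$f\equiv\sum d_\alpha w^\alpha\,dw_1\wedge\dots\wedge dw_n$, where $\alpha\in\mathbb Z_{\ge0}^n$ runs over the solutions of $\sum_j(\alpha_j+1)/p_{a_j}=1$ and some $d_\alpha\neq0$;*
2. *$\varphi_j=2\log|\tilde g_j|+2u_j$ for each $j$, with $u_j$ harmonic, $\tilde g_j$ holomorphic and $\tilde g_j(a_j)\ne0$;*
3. *$\chi_{a_j}^{\alpha_j+1}=\chi_{-u_j}$ for all $j$ whenever $d_\alpha\ne0$.*

Guan and Yuan also treat finite $Z$ [GY, Theorem 1.4], and infinite $Z$ when $\limsup_{s\to\infty}c(s)<\infty$ [GY, Theorem 1.6]. In both cases they assume that $f$ is a monomial near one point of $Z$.

We prove one statement containing all three. Let $\Theta$ be the set of $\theta\in(0,\infty)^n$ with $\sum\theta_j=1$ such that, for every $j$,
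$$\varphi_j+\theta_j\psi_j=\log|g_j|^2\quad\text{for some }g_j\in\mathcal O(\Omega_j).$$
The function $g_j$ is unique up to a unimodular constant, and it vanishes to order $\theta_jp_a$ at $a\in Z_j$. Hence $\Theta$ is finite, and
$$F_\theta=\bigwedge_j g_j\,\partial(\theta_j\psi_j)$$
is a holomorphic $n$-form on $M$.

**Theorem B.** *If $Z$ is infinite, assume $\limsup_{s\to\infty}c(s)<\infty$. Then $G$ is linear if and only if $Z$ is finite and $f\equiv\sum_{\theta\in\Theta}\lambda_\theta F_\theta$ for some constants $\lambda_\theta$.*

### Previous proofs

The proof in [GY] rests on four substantial results:

- the concavity of $G\circ h^{-1}$ and the description of its linear case [Gu, GM, GY1];
- an optimal jet extension theorem, based on the method of [GZ1];
- the strong openness theorem [GZ2];
- the one-dimensional case [GY3], which generalizes the equality part of Suita's conjecture [GZ1].

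Parts of this chain have been simplified. Suita's inequality has short proofs [Bł2, BL]. Dong [Do] gave another proof of the unweighted equality case, and [DHL] gives defect formulas on smooth plane domains. Xu and Zhou proved a product property for minimal extensions [XZ1] and gave a unified treatment of jets and weights in dimension one [XZ2]. That treatment still rests on concavity, as does the recent rigidity theorem on the ball [Xu]. The product theorem was extended to fibrations in [BGY]. We know of no proof of it that avoids the results listed above.

### What is new

We keep the plan of [GY], which is to reduce to $c=1$ and compare with products of one-variable minimizers. The four inputs are replaced by two direct arguments.

- In one variable, the sharp inequality and its equality case both follow from the identity (3), for arbitrary subharmonic weights.
- The gain is removed by an estimate, Lemma 3, in which no gain occurs. No differential equation has to be solved, and $c$ is never smoothed.

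Necessity then becomes the equality case for a tensor product of contractions. This handles all $Z$ at once and removes the monomial hypothesis.

### Standard facts used

Besides basic real and functional analysis, we use the following.

**(F1)** *Hörmander's estimate* [De, VIII.6.1]. Let $\Lambda$ be smooth and strictly plurisubharmonic (psh) on a Stein manifold of dimension $n$. Let $U\in L^2(e^{-\Lambda})$ be a smooth $(n,0)$-form orthogonal to the holomorphic forms. Suppose that $\bar\partial U=\bar\partial t\wedge V$ and $i\partial\bar\partial\Lambda\ge\lambda\, i\partial t\wedge\bar\partial t$, with $t$ smooth and real and $\lambda\ge0$. Then
$$\int|U|^2e^{-\Lambda}\le\int_{\{V\ne0\}}\lambda^{-1}|V|^2e^{-\Lambda}.$$

**(F2)** On a Stein manifold, every psh function is a decreasing limit of smooth strictly psh functions [FN]. An open Riemann surface is Stein and carries a holomorphic function with any prescribed effective divisor [Fo].

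**(F3)** The function $\psi_j$ is harmonic off $Z_j$. Near $a\in Z_j$ it equals $p_a\log|z|^2$ in a suitable coordinate $z$, and we always use these coordinates. If $Z_j$ is finite, $\psi_j$ is bounded outside every neighbourhood of $Z_j$.

**(F4)** If $\Phi$ is subharmonic and $\Phi(a)>-\infty$, then for each $m>0$ the function $e^{-m\Phi}$ is integrable near $a$. This is Jensen's inequality applied to the Riesz decomposition, since $\Delta\Phi$ has no atom at $a$.

## 2. Local expansions

For $a\in Z$ and $k\in\mathbb Z_{\ge1}^n$, put
$$e_{a,k}=\bigwedge_j\Big(\frac{k_je^{\varphi_j(a_j)}}{2\pi}\Big)^{1/2}z_j^{k_j-1}dz_j,\qquad d_{a,k}=\sum_j\frac{k_j}{p_{a_j}}.$$
We call $d_{a,k}$ the *degree* of this monomial. For large $s$, the polydisc $\Delta_{a,s}=\{|z_j|^{2p_{a_j}}<e^{-s}\text{ for all }j\}$ lies in $M_s$. If $H=\sum_kx_ke_{a,k}$ is holomorphic there, Parseval's formula gives
$$e^{-\varphi(a)}\int_{\Delta_{a,s}}|H|^2=\sum_k|x_k|^2e^{-s\,d_{a,k}}.\tag{1}$$

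**Lemma 1.** *A germ $H$ at $a$ lies in $K_M\otimes\mathcal I(\psi)$ if and only if all its terms have degree $>1$. In that case $|H|^2e^{-\varphi-\psi}$ is integrable near $a$.*

*Proof.* Integrating (1) against $e^{\lambda s}ds$, for $\lambda>0$, shows that $|H|^2e^{-\lambda\psi}$ is integrable near $a$ exactly when all terms have degree $>\lambda$. The degrees tend to infinity, so if this holds for $\lambda=1$, it holds for some $\lambda>1$. Since $H$ is bounded, the density $|H|^2e^{-\psi}$ is then in $L^\lambda$ near $a$. Now apply Hölder's inequality and (F4). ∎

Convergence in $\|\cdot\|_s$ implies locally uniform convergence off $Z$, and hence on $M_s$ by the maximum principle. So $G(s)$ has a unique minimizer $F_s$. Among forms congruent to $f$, it is characterized by orthogonality to all $H\equiv0$ of finite norm.

We write $A^2$ for the Hilbert space of holomorphic top-degree forms with $\|F\|^2=\int|F|^2e^{-\varphi}<\infty$.

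## 3. One variable

In this section we work on one factor and drop the index $j$. Fix any $\theta>0$ and put
$$\Psi=\theta\psi,\qquad \nu_a=\theta p_a,\qquad Z^\theta=\{a\in Z:\nu_a\in\mathbb Z\}.$$
A holomorphic 1-form *has $\theta$-part* $x=(x_a)_{a\in Z^\theta}$ if it has no term of degree $<\theta$ at any point of $Z$, and its coefficient of $e_{a,\nu_a}$ is $x_a$ for each $a\in Z^\theta$.

**Proposition 2.** *Every $x\in\ell^2(Z^\theta)$ is the $\theta$-part of a form in $A^2(\Omega)$. The form $\mathcal E_\theta x$ of least norm satisfies $\|\mathcal E_\theta x\|\le\|x\|$.*

*If equality holds and $x\neq0$, then $Z=Z^\theta$ is finite, $\varphi+\Psi=\log|g|^2$ for some $g\in\mathcal O(\Omega)$, and $x$ is the $\theta$-part of a constant multiple of $g\,\partial\Psi$.*

The use of duality below follows Berndtsson [Be]. Identity (3) is a form of the twisted Bochner–Kodaira formula, and the function $R$ is familiar from the optimal estimates of [Bł1, GZ1].

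*Proof.* Assume $\|x\|=1$. Choose $q\in\mathcal O(\Omega)$ with divisor $\sum\lfloor\nu_a\rfloor a$, and put
$$\Phi=\varphi+\Psi-\log|q|^2.$$
This function is subharmonic. It is finite on $Z^\theta$ and equals $-\infty$ on $Z\setminus Z^\theta$.

Write the desired form as $q\omega$. We must minimize $\int|\omega|^2e^{\Psi-\Phi}$ over meromorphic forms $\omega$ with at most simple poles, all in $Z^\theta$, and prescribed residues $r_a$. The normalization of $e_{a,\nu_a}$ gives
$$2\pi\sum_{a\in Z^\theta}|r_a|^2e^{-\Phi(a)}/\nu_a=\|x\|^2=1.\tag{2}$$
Put $r_a=0$ on $Z\setminus Z^\theta$.

**Step 1: duality.** Let $u$ range over the functions in $C_c^\infty(\Omega)$ that are holomorphic near $Z$. Put $Bu=\bar\partial\big((1-e^\Psi)u\big)$ and
$$L(u)=2\pi\sum_{a\in Z}r_au(a),\qquad P(u)=2\pi\sum_{a\in Z}\nu_a|u(a)|^2e^{\Phi(a)},\qquad Q(u)=\int|Bu|^2e^{\Phi-\Psi}.$$
Here $|\beta|^2=|\bar\beta|^2$ for a $(0,1)$-form $\beta$. The integral $Q(u)$ is finite because $e^\Psi|\partial\Psi|^2$ is locally integrable.

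We claim that if $|L|^2\le CQ$, then the minimum is at most $C$. By Hahn–Banach and Riesz, there is a $(1,0)$-form $\omega$ with
$$\int|\omega|^2e^{\Psi-\Phi}\le C,\qquad i\int Bu\wedge\omega=L(u)\quad\text{for all }u.$$
Testing with $u$ supported off $Z$ shows that $\omega$ is holomorphic there. Since $1-e^\Psi$ is constant on small circles about $a\in Z$ and tends to $1$, Stokes' theorem now gives $L(u)=2\pi\sum\operatorname{Res}_a(u\omega)$. Take $u$ supported near $a$ and equal to $z^m$ close to $a$, for $m=0,1,\dots$. This shows that $\omega$ has at most a simple pole at $a$, with residue $r_a$, and proves the claim.

**Step 2: the identity.** Put
$$R=e^\Psi-1-\Psi>0,\qquad R^*=e^{-\Psi}-1+\Psi>0.$$
For the moment let $\Phi$ be any smooth weight, and put $Du=\partial u+u\,\partial\Phi$. Then
$$Q(u)=P(u)+\int R^*|\bar\partial u|^2e^\Phi+\int R\,\big(|Du|^2+|u|^2\,i\partial\bar\partial\Phi\big)e^\Phi.\tag{3}$$

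Indeed, expanding the square gives, off $Z$,
$$\big|((1-e^\Psi)u)_{\bar z}\big|^2e^{-\Psi}=(R+R^*)|u_{\bar z}|^2+2\operatorname{Re}(R_z\bar uu_{\bar z})+R_{z\bar z}|u|^2.$$
Direct differentiation gives
$$(|u|^2e^\Phi)_{z\bar z}-2\operatorname{Re}(\bar uu_{\bar z}e^\Phi)_z=\big(|u_z+\Phi_zu|^2-|u_{\bar z}|^2+\Phi_{z\bar z}|u|^2\big)e^\Phi.$$
Both formulas are independent of the coordinate after multiplication by $i\,dz\wedge d\bar z$. Multiply the second by $R$ and integrate by parts, using
$$i\partial\bar\partial R=e^\Psi|\partial\Psi|^2-2\pi\sum\nu_a\delta_a.$$
Substituting the result into the integral of the first against $e^\Phi$ gives (3).

Return to the given $\Phi$ and take smooth subharmonic $\Phi_l\downarrow\Phi$. By (3) and dominated convergence, $P\le Q$. By (2) and Cauchy–Schwarz, $|L|^2\le P$. Step 1 now gives $\|\mathcal E_\theta x\|\le1$.

**Step 3: equality determines the weight.** Suppose $\|\mathcal E_\theta x\|=1$. By Step 1 there are test functions $u_l$ with $L(u_l)=1$ and $Q(u_l)\to1$. Then $P(u_l)\to1$ as well. With $y_a=\bar r_ae^{-\Phi(a)}/\nu_a$, we get
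$$2\pi\sum_{a\in Z^\theta}\nu_ae^{\Phi(a)}|u_l(a)-y_a|^2=P(u_l)-1\to0.$$
Thus $u_l(a)\to y_a$ for each $a\in Z^\theta$.

Pass to a subsequence of $(\Phi_l)$ so that $Q(u_l)-P(u_l)$ still tends to $0$ when computed with $\Phi_l$. On compact sets, $R$ and $R^*e^\Psi$ have positive lower bounds. So (3) gives
$$e^{(\Phi_l-\Psi)/2}\,\bar\partial u_l\to0,\qquad e^{\Phi_l/2}D_lu_l\to0\qquad\text{in }L^2_{\rm loc}(\Omega),\tag{4}$$
where $D_l=\partial+\partial\Phi_l$.

The Lipschitz function $\rho_l=|u_l|e^{\Phi_l/2}$ satisfies
$$2|\partial\rho_l|\le(|\bar\partial u_l|+|D_lu_l|)e^{\Phi_l/2}\quad\text{a.e.}$$
Hence $d\rho_l\to0$ in $L^2_{\rm loc}$. Since $\Omega$ is connected, Poincaré's inequality gives constants $m_l\ge0$ with $\rho_l-m_l\to0$ in $L^2_{\rm loc}$.

We show that $m_l$ stays away from $0$. For $a\in Z^\theta$, use (F4) to choose a small coordinate disc about $a$ on which $e^{-\Phi}$ is integrable. Let $\zeta$ be a cut-off supported in this disc and equal to $1$ near $a$. With $dA$ denoting area, the Cauchy–Pompeiu formula reads
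$$u_l(a)=J(u_l)-\frac1\pi\int\frac{\zeta\,(u_l)_{\bar z}}{z}\,dA,\qquad\text{where }\ J(u)=-\frac1\pi\int\frac{u\,\zeta_{\bar z}}z\,dA.$$
On the disc, $|z|^{-2}\le e^{-\Psi}$ and $e^{-\Phi_l}\le e^{-\Phi}$. So the term involving $(u_l)_{\bar z}$ tends to $0$, by (4) and Cauchy–Schwarz. Therefore
$$J(u_l)\to y_a,\qquad |J(u_l)|\le C\|\rho_l\|_{L^2(\operatorname{supp}\zeta)}\le C'm_l+o(1).\tag{5}$$
Some $y_a$ is nonzero, so $\liminf m_l>0$.

Put $v_l=\bar u_le^{\Phi_l}/m_l$. The functions $e^{\Phi_l}$ are locally uniformly bounded, so in $L^2_{\rm loc}$
$$|v_l|=\frac{\rho_l}{m_l}e^{\Phi_l/2}\to e^{\Phi/2},\qquad \bar\partial v_l=\frac{e^{\Phi_l}}{m_l}\overline{D_lu_l}\to0.$$
Thus $(v_l)$ is bounded in $W^{1,2}_{\rm loc}$. By Rellich's theorem, a subsequence converges in $L^2_{\rm loc}$ to some $v\in\mathcal O(\Omega)$. We have $\Phi=\log|v|^2$ almost everywhere, and hence everywhere, since both sides are subharmonic.

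So $\varphi+\Psi=\log|g|^2$ with $g=qv$. Comparing Riesz masses at $a\in Z$ gives $\nu_a=\operatorname{ord}_ag$, whence $Z=Z^\theta$.

**Step 4: equality determines $x$.** On the disc chosen about $a$, the function $|v|^{-2}$ is integrable, so $v$ has no zeros there. By Dini's theorem, $\Phi_l\to\Phi$ uniformly on $\operatorname{supp}\zeta$. Hence $u_l/m_l=\bar v_le^{-\Phi_l}\to1/v$ in $L^2(\operatorname{supp}\zeta)$, and
$$J(u_l)/m_l\to J(1/v)=1/v(a).$$
By (5), $m_l\to y_av(a)$. This holds for every $a\in Z$, so $y_av(a)$ is a constant $m>0$. Equivalently,
$$r_a=m\nu_av(a)=\operatorname{Res}_a(mv\,\partial\Psi).$$
Thus $x$ is the $\theta$-part of $mg\,\partial\Psi$. Finally, (2) becomes $2\pi m^2\sum\nu_a=1$. Each $\nu_a\ge1$, so $Z$ is finite. ∎

## 4. Removing the gain

The next lemma is a sharp cut-off estimate of the kind used in [GZ1, Gu]. We deduce it from (F1) by twisting the minimal solution. This device is due to Berndtsson and Charpentier [BC] and was applied to extension problems in [Ch, Bł1].

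**Lemma 3.** *Let $\Phi$ and $\psi<0$ be psh on a Stein manifold $X$ of dimension $n$, with $e^\psi$ continuous. Put $t=-\psi$ and fix $T>0$. Let $F$ be a holomorphic $n$-form on $\{t>T\}$ with*
$$K:=\limsup_{\varepsilon\downarrow0}\frac1\varepsilon\int_{\{T<t<T+\varepsilon\}}|F|^2e^{-\Phi}<\infty.$$
*Then there is a holomorphic $n$-form $\tilde F$ on $X$ with*
$$\int_{\{t\le T\}}|\tilde F|^2e^{-\Phi}+2\int_{\{t>T\}}|\tilde F-F|^2e^{-\Phi}\le TK.$$

*Proof.* Let $b$ be smooth and increase from $0$ to $1$, with $\operatorname{supp}b'\subset(T,T+\varepsilon)$ and $b'\le(1+\varepsilon)/\varepsilon$. Put $\tau(s)=\int_0^s(1-b)$, so that $0<\tau(s)\le T+\varepsilon$ for $s>0$. Below, $b$, $\tau$ and their derivatives are evaluated at $t$.

First suppose that $\psi$ and $\Phi$ are smooth and $\Phi$ is strictly psh, and work on a Stein open set $X'\Subset X$. Let $\tilde F$ be the orthogonal projection of $bF$ onto the holomorphic forms in $L^2(X',\tau e^{-\Phi})$, and put $u=bF-\tilde F$. Then $u/\tau$ is orthogonal to the holomorphic forms for the weight $\Lambda=\Phi-2\log\tau$. We have
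$$i\partial\bar\partial\Lambda\ge i\partial\bar\partial\Phi+\lambda\, i\partial t\wedge\bar\partial t,\qquad \lambda=2\Big(\frac{b'}{\tau}+\frac{\tau'^2}{\tau^2}\Big),$$
and $\bar\partial(u/\tau)=\bar\partial t\wedge V$ with $\tau V=b'F-(\tau'/\tau)u$. By Cauchy–Schwarz,
$$\tau^2|V|^2\le\frac\lambda2\big(\tau b'|F|^2+\mathbf 1_{\{b<1\}}|u|^2\big).$$
Apply (F1) and move the last term to the left. This gives
$$\int_{X'}(1+\mathbf 1_{\{b=1\}})\,|bF-\tilde F|^2e^{-\Phi}\le\int_{X'}\tau b'|F|^2e^{-\Phi}.\tag{6}$$

In general, take a Stein exhaustion $X_l\Subset X$, cut-offs $b_l$ with $\varepsilon=1/l$, and smooth strictly psh $\Phi_l\downarrow\Phi$ and $\psi_l\downarrow\psi$. Put $t_l=-\psi_l\le t$. By Dini's theorem, $e^{\psi_l}\to e^\psi$ locally uniformly. After passing to a subsequence of $(\psi_l)$, we may assume that on $\overline{X_l}$ we have $t_l>0$, and $b_l'(t_l)=0$ outside $\{T<t<T+1/l\}$.

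Then (6) yields forms $\tilde F_l$ on $X_l$, and the upper limit of the right-hand sides is at most $TK$. Since $K<\infty$, the form $\mathbf 1_{\{t>T\}}F$ is in $L^2_{\rm loc}(X)$. So $(\tilde F_l)$ is bounded in $L^2_{\rm loc}$. At each point, $b_l(t_l)$ eventually equals $\mathbf 1_{\{t>T\}}$. Montel's theorem and Fatou's lemma finish the proof. ∎

Call a holomorphic form $F\equiv f$ on $M$ *extremal for $c$* if, for some constant $\kappa$,
$$\|F\|_s^2=G(s)=\kappa h(s)\qquad\text{for all }s>0.$$
By monotone convergence, this then holds for $s=0$ too. The following statement is known as a consequence of the concavity theory [GM, GY1, XZ1]. We prove it directly.

**Proposition 4.** *If $G=\kappa h$, then there is an extremal form for $c$.*

*Proof.* Put $\sigma(s)=c(s)e^{-s}$ and $\Phi=\varphi+\psi$, so that $e^{-\varphi}c(t)=e^{-\Phi}\sigma(t)$. The level sets of $t$ are null, so we may assume that $\sigma$ is right-continuous.

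Fix $0<S<T$. Since $\|F_T\|_{T+\varepsilon}^2\ge G(T+\varepsilon)$,
$$\int_{\{T<t<T+\varepsilon\}}|F_T|^2e^{-\Phi}\le\frac{G(T)-G(T+\varepsilon)}{\sigma(T+\varepsilon)}=\kappa\varepsilon+o(\varepsilon).$$
Apply Lemma 3 on $M_S$, with $\psi+S$ and $T-S$ in place of $\psi$ and $T$. We obtain $\tilde F$ with $I_1+2I_2\le\kappa(T-S)$, where
$$I_1=\int_{M_S\setminus M_T}|\tilde F|^2e^{-\Phi},\qquad I_2=\int_{M_T}|\tilde F-F_T|^2e^{-\Phi}.$$
As $I_2<\infty$ and $\varphi$ is locally bounded above, $\tilde F\equiv f$. By Pythagoras' theorem,
$$\|\tilde F\|_T^2=G(T)+\|\tilde F-F_T\|_T^2\le\kappa h(T)+\sigma(T)I_2.$$

Let $\mu$ be the positive measure on $[S,T]$ with $\mu([S,s])=1/\sigma(s)$. By Fubini's theorem,
$$\int\|\tilde F\|_s^2\,d\mu(s)=I_1+\frac{\|\tilde F\|_T^2}{\sigma(T)},\qquad \int h\,d\mu=T-S+\frac{h(T)}{\sigma(T)}.$$
Consequently
$$\int\big(\|\tilde F\|_s^2-G(s)\big)\,d\mu(s)\le I_1+I_2-\kappa(T-S)\le-I_2.$$
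The integrand is nonnegative, and $\mu$ has an atom at $S$. Hence $\tilde F=F_S$ and $I_2=0$. That is, $F_S=F_T$ on $M_T$. The minimizers therefore glue to an extremal form on $M$. ∎

**Lemma 5.** *Let $F$ be extremal for $c$, and let $\tilde c$ be another gain. Suppose that $Z$ is finite, or that $\tilde c=1$ and $\limsup_{s\to\infty}c(s)<\infty$. Then $F$ is extremal for $\tilde c$, with the same $\kappa$.*

*Proof.* The image of the measure $|F|^2e^{-\varphi}$ under $t$ is $\kappa e^{-r}dr$. So $F$ has the required norms for $\tilde c$, and it remains to prove minimality.

Let $s>0$, and let $H\equiv0$ have finite $\tilde c$-norm on $M_s$. We claim that its $c$-norm is finite. In the second case this holds because $c$ is bounded on $(s,\infty)$. In the first case, (F3) gives $M_T=\bigcup_a\Delta_{a,T}$ for large $T$. There $c(t)\le Ce^{-\psi}$, and Lemma 1 applies. On $[s,T]$ the two gains are comparable. This proves the claim.

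By minimality, the finite complex measure $i^{n^2}H\wedge\bar F\,e^{-\varphi}c(t)$ gives mass zero to $M_r$ for every $r\ge s$. Its image under $t$ is therefore zero. The function $(\tilde c/c)(t)$ is integrable for this measure by Cauchy–Schwarz, so its integral is zero. Thus $F\perp H$ for the gain $\tilde c$. ∎

## 5. Proof of Theorem B: necessity

Suppose $G=\kappa h$. By Proposition 4 and Lemma 5, we may assume that $c=1$ and $G(s)=\kappa e^{-s}$.

**Lower bound.** Write $f=\sum_kx_{a,k}e_{a,k}$ near $a\in Z$. By Lemma 1, $F_s$ has the same terms of degree $\le1$. For any finite $Z'\subset Z$ and large $s$, formula (1) gives
$$\kappa=e^s\|F_s\|_s^2\ge\sum_{a\in Z'}e^{\varphi(a)-\sup_{\Delta_{a,s}}\varphi}\sum_{d_{a,k}\le1}|x_{a,k}|^2e^{(1-d_{a,k})s}.$$
Let $s\to\infty$ and use the upper semicontinuity of $\varphi$. We find that $f$ has no terms of degree $<1$, and that $\sum_{d_{a,k}=1}|x_{a,k}|^2\le\kappa$.

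Group the coefficients of degree $1$ according to the vector $\theta=(k_j/p_{a_j})_j$. For each $\theta$ with $\sum\theta_j=1$, this gives a vector
$$x_\theta\in\ell^2\Big(\prod_jZ_j^{\theta_j}\Big)=\bigotimes_j\ell^2(Z_j^{\theta_j}),\qquad\text{and}\qquad\sum_\theta\|x_\theta\|^2\le\kappa.$$

**A competitor.** Let $\mathcal E_{j,\theta_j}$ be the operator of Proposition 2 on $\Omega_j$. By minimality, it is linear and its range is orthogonal to all forms whose terms at every point of $Z_j$ have degree $>\theta_j$. In particular, the ranges for different values of $\theta_j$ are orthogonal.

By Fubini's theorem, the operators $\mathcal E_\theta=\bigotimes_j\mathcal E_{j,\theta_j}$ are therefore contractions into $A^2(M)$ with mutually orthogonal ranges. At each point of $Z$, the form $\mathcal E_\theta x_\theta$ consists of the term of degree $1$ prescribed by $x_\theta$, if there is one, and terms of degree $>1$. This is clear for pure tensors and follows in general by linearity and continuity. Hence $\sum_\theta\mathcal E_\theta x_\theta\equiv f$, and
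$$\kappa=G(0)\le\sum_\theta\|\mathcal E_\theta x_\theta\|^2\le\sum_\theta\|x_\theta\|^2\le\kappa.$$

**Equality.** It follows that $\|\mathcal E_\theta x_\theta\|=\|x_\theta\|$ for every $\theta$, and that some $x_\theta$ is nonzero. Fix any such $\theta$ and an index $j$. Let $y\in\ell^2(Z_j^{\theta_j})$ run over the slices of $x_\theta$ obtained by fixing the other variables. The other tensor factors are contractions, so
$$\|\mathcal E_\theta x_\theta\|^2\le\sum_y\|\mathcal E_{j,\theta_j}y\|^2\le\sum_y\|y\|^2=\|x_\theta\|^2.$$
Thus every slice gives equality in Proposition 2. So $Z_j$ is finite, $\varphi_j+\theta_j\psi_j=\log|g_j|^2$, and every slice is a multiple of the $\theta_j$-part $\xi_j$ of $g_j\partial(\theta_j\psi_j)$.

This holds for all $j$. Hence $Z$ is finite, $\theta\in\Theta$, and $x_\theta=\lambda_\theta\,\xi_1\otimes\dots\otimes\xi_n$. By Lemma 1, $f\equiv\sum\lambda_\theta F_\theta$. ∎

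## 6. Proof of Theorem B: sufficiency

We first prove a reproducing formula on one factor, in the notation of Section 3.

**Lemma 6.** *Let $Z$ be finite and $\varphi+\Psi=\log|g|^2$. Let $W=\{\Psi<-s\}$ with $s\ge0$. Then $g\,\partial\Psi\in A^2(W)$, and for every $H\in A^2(W)$,*
$$\langle H,g\,\partial\Psi\rangle=2\pi e^{-s}\sum_{a\in Z}\operatorname{Res}_a\frac Hg.$$

*Proof.* The form $\omega=H/g$ satisfies $\int_W|\omega|^2e^\Psi=\|H\|^2<\infty$, so it has no poles off $Z$. The inner product to be computed is $i\int_W\omega\wedge\bar\partial e^\Psi$.

Exhaust $\Omega$ by smoothly bounded domains $\Omega_l\Subset\Omega$ containing $Z$, and put $\Psi_l=2\sum\nu_aG_{\Omega_l}(\cdot,a)$. The harmonic functions $\Psi_l-\Psi$ decrease to $0$. By (F3) and the maximum principle, $0<\Psi_l-\Psi\le C$ on $\overline{\Omega_l}$, with $C$ independent of $l$.

So $\eta_l=\min(e^{\Psi_l}-e^{-s},0)$, extended by zero, is Lipschitz with compact support in $W$. Since $e^{\Psi_l}\omega$ tends to $0$ at $Z$, Stokes' theorem gives
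$$i\int_W\omega\wedge\bar\partial\eta_l=2\pi e^{-s}\sum_a\operatorname{Res}_a\omega.\tag{7}$$
Stokes' theorem also gives
$$\int_W|\bar\partial\eta_l|^2e^{-\Psi}\le e^C\int_{\Omega_l}i\partial\bar\partial e^{\Psi_l}=e^C\int_{\partial\Omega_l}i\bar\partial\Psi_l=2\pi e^C\sum_a\nu_a.$$
Moreover $\bar\partial\eta_l\to\bar\partial e^\Psi$ almost everywhere on $W$. Hence $\bar\partial e^\Psi\in L^2(W,e^{-\Psi})$, which says that $g\,\partial\Psi\in A^2(W)$, and the convergence holds weakly in $L^2(W,e^{-\Psi})$. Pass to the limit in (7). ∎

Now let $Z$ be finite and $f\equiv F:=\sum\lambda_\theta F_\theta$. For $\theta\in\Theta$ we have $M_s=\prod\{\theta_j\psi_j<-\theta_js\}$. Given $H\in A^2(M_s)$, apply Lemma 6 in each variable in turn. At each stage the sum of residues is holomorphic in the remaining variables, and it lies in $A^2$ by Cauchy–Schwarz. Since $\sum\theta_j=1$, we obtain
$$\langle H,F_\theta\rangle_{A^2(M_s)}=(2\pi)^ne^{-s}\sum_{a\in Z}\operatorname{Res}_a\frac{H}{g_1\cdots g_n},\tag{8}$$
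where $\operatorname{Res}_a$ is the iterated residue.

This residue involves only the coefficients of $e_{a,k}$ with $k_j\le\theta_jp_{a_j}$ for all $j$, and these terms have degree $\le1$. So (8) vanishes when $H\equiv0$. Thus, for $c=1$, the form $F$ is the minimizer on every $M_s$. Taking $H=F$ in (8) shows that its squared norm is a constant times $e^{-s}$.

So $F$ is extremal for $c=1$. By Lemma 5 it is extremal for every gain, and $G$ is linear. ∎

## 7. The statements of Guan and Yuan

It remains to translate Theorem B into the language of characters. Let $Z_j$ be finite, and let $\nu_a$, for $a\in Z_j$, be positive integers. The following are equivalent:

- **(a)** $\varphi_j+2\sum\nu_aG_{\Omega_j}(\cdot,a)=\log|g|^2$ for some $g\in\mathcal O(\Omega_j)$.
- **(b)** $\varphi_j=2\log|\tilde g|+2u$, with $u$ harmonic and $\tilde g$ holomorphic and nonzero on $Z_j$, and $\prod\chi_a^{\nu_a}=\chi_{-u}$.

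Indeed, given (a), choose $q$ with divisor $\sum\nu_aa$. Then $\tilde g=g/q$ and $u=\log|q|-\sum\nu_aG_{\Omega_j}(\cdot,a)$ give a decomposition of $\varphi_j$ as in (b). For any such decomposition, $\tilde gf_u\prod f_a^{\nu_a}$ is, up to a unimodular constant, the only holomorphic function on the universal cover with the modulus required in (a). It is single-valued exactly when $\prod\chi_a^{\nu_a}=\chi_{-u}$. This proves the equivalence and shows that the character condition does not depend on the decomposition.

In any product coordinates $w$ centred at $a\in Z$, Lemma 1 shows that $F_\theta$ is congruent to a nonzero multiple of $w^\alpha dw_1\wedge\dots\wedge dw_n$, where $\alpha_j+1=\theta_jp_{a_j}$. Distinct $\theta$ give distinct monomials.

**One point.** Put $\theta_j=(\alpha_j+1)/p_{a_j}$. By the equivalence above, $\theta\in\Theta$ exactly when conditions 2 and 3 of Theorem A hold for $\alpha$. The assumption $G(0)>0$ excludes $f\equiv0$. So Theorem B gives Theorem A.

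**Finitely many points.** If $f$ is a monomial near one point of $Z$, then exactly one $\lambda_\theta$ in Theorem B is nonzero. Positive integers $\nu_a$ satisfy $\sum_j\nu_{a_j}/p_{a_j}=1$ at all points of $Z$ if and only if $\nu_a=\theta_jp_a$ on each $Z_j$, with $\sum\theta_j=1$. Hence conditions (1) and (2) of [GY, Theorem 1.4], whose integers $\gamma_{j,k}+1$ are our $\nu_a$, say that $\theta\in\Theta$. Since $\partial\psi_j=\sum p_a\,df_a/f_a$, its conditions (3) and (4) say that $f\equiv\lambda F_\theta$ with $\lambda\ne0$. So Theorem B gives that theorem.

**Infinitely many points.** Theorem B says that $G$ is not linear, which is [GY, Theorem 1.6].

**A case not covered by these three theorems.** On the bidisc take $\varphi=0$ and $\psi_j=3\log|B_j|^2$, where $B_j$ is a finite Blaschke product with at least two zeros, all simple. Then $\Theta=\{(\frac13,\frac23),(\frac23,\frac13)\}$. Theorem B shows that $G$ is linear for $f=(B_1+B_2)\,dB_1\wedge dB_2$, although $f$ is not congruent to a monomial at any point of $Z$.
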